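\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}

\title{\bf Formal symplectic groupoid from the classical field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo, Dherin and Felder showed that a Poisson structure on $\R^d$ determines a unique natural solution of the associativity equation for generating functions of symplectic groupoids, and that this solution is the sum over the trees in Kontsevich's star-product. We give a short, self-contained proof. Associativity is reduced to one first order equation. That equation is read off from the sums over trees with one marked point, which solve the classical field equations of the Poisson sigma model on the upper half-plane. Neither the associativity of the star-product nor compactified configuration spaces are used.
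\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove by elementary means the theorem of Cattaneo, Dherin and Felder \cite{CDF} on the formal integration of Poisson structures. In this section we formulate the problem, state the theorem and explain how our argument relates to earlier work.

\subsection{The formal integration problem}

Let $\alpha$ be a smooth Poisson structure on $\R^d$. Thus $\alpha^{ij}=-\alpha^{ji}$ and, with summation over repeated indices,
\begin{equation}\label{jacobi}
\alpha^{il}\partial_l\alpha^{jm}+\alpha^{jl}\partial_l\alpha^{mi}+\alpha^{ml}\partial_l\alpha^{ij}=0.
\end{equation}
We consider formal power series
$$S(p,q,x)=(p+q)x+\sum_{n\geq1}h^nS_n(p,q,x),\qquad p,q\in\R^{*d},\quad x\in\R^d,$$
with smooth coefficients, and write $\nabla_1,\nabla_2,\nabla_x$ for the gradients in the three arguments. Formal series are substituted into smooth functions by Taylor expansion. Boundedness, smoothness, integrals and limits of formal series are always meant coefficient by coefficient.

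The graph of $dS$ is a candidate for the multiplication of a symplectic groupoid on $T^*\R^d$. The two ways of multiplying three elements are generated by
\begin{align*}
L(p,q,r,x)&=S(p,q,\bar x)+S(\bar p,r,x)-\bar p\bar x,\\
R(p,q,r,x)&=S(q,r,\tilde x)+S(p,\tilde p,x)-\tilde p\tilde x,
\end{align*}
where $(\bar p,\bar x)$ and $(\tilde p,\tilde x)$ are the critical points of the right-hand sides:
\begin{equation}\label{crit}
\begin{aligned}
\bar x&=\nabla_1S(\bar p,r,x),&\qquad \bar p&=\nabla_xS(p,q,\bar x),\\
\tilde x&=\nabla_2S(p,\tilde p,x),& \tilde p&=\nabla_xS(q,r,\tilde x).
\end{aligned}
\end{equation}
These equations determine the critical points order by order, starting from $(p+q,x)$ and $(q+r,x)$. The identity $L=R$ is the \textbf{Symplectic Groupoid Associativity (SGA) equation}.

\begin{Definition}[\cite{CDF}]\label{natural}
A series $S$ as above which satisfies the SGA equation is a \textbf{deformation} of the trivial generating function $(p+q)x$. It is \textbf{natural} if, for all $n\geq1$,
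\begin{enumerate}
\item $S_n$ is a polynomial in $(p,q)$,
\item $S_n(\lambda p,\lambda q,x)=\lambda^{n+1}S_n(p,q,x)$,
\item $S_n(p,0,x)=S_n(0,p,x)=0$,
\item $S_n^i(p,p,x)=0$ for all $i$, where $S^i_n$ is the part of $S_n$ of degree $i$ in the first argument.
\end{enumerate}
\end{Definition}

Given (1) and (2), conditions (3) and (4) say exactly that $S_n$ vanishes whenever $p$ and $q$ are linearly dependent.\footnote{We have corrected two evident misprints of the first arXiv version of \cite{CDF}: one argument in the equation for $\bar x$, and the order of $p$ and $q$ in (2).}

\subsection{Main result, earlier work, main idea}

\begin{Theorem}[Cattaneo--Dherin--Felder]\label{main}
For every Poisson structure $\alpha$ on $\R^d$, the trivial generating function has exactly one natural deformation with $S_1=\alpha^{ij}(x)p_iq_j$. It is
\begin{equation}\label{treesum}
S(p,q,x)=(p+q)x+\sum_{n\geq1}\frac{h^n}{n!}\sum_{\Gamma\in T_{n,2}}W_\Gamma\hat B_\Gamma(p,q,x).
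\end{equation}
\end{Theorem}

The Kontsevich trees $T_{n,2}$, their weights $W_\Gamma$ and their symbols $\hat B_\Gamma$ are defined in Section \ref{sec:trees}.

The original proof expands the SGA equation over bipartite Cayley trees and matches the result with decompositions of Kontsevich trees with three ground vertices. It then invokes the associativity of the star-product, which Kontsevich \cite{K} obtained from Stokes' theorem on compactified configuration spaces. Karabegov \cite{Karabegov} gave another construction of a formal symplectic groupoid, which also starts from a star-product.

The work closest to ours is that of Cabrera \cite{Cabrera}. He builds a smooth solution of the SGA equation from Karasev's symplectic realization \cite{Karasev} and the theory of local symplectic groupoids \cite{CDW}. Extending \cite{Dherin,CD}, he shows that its Taylor series is \eqref{treesum}. He also recovers it from classical solutions of the Poisson sigma model on a disk. The relation of that model to Kontsevich graphs and to symplectic groupoids is due to Cattaneo and Felder \cite{CF1,CF2}.

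We go directly from the trees to the field equations, following the familiar principle that tree diagrams describe classical solutions. Marking a leaf or a vertex in \eqref{treesum} produces a function $X$ and a $1$-form $\eta$ on the upper half-plane. The Jacobi identity gives $dX=2h\,\alpha(X)\eta$, and so $X$ has a constant boundary value on the half-line $(1,\infty)$. Computing this value at the two ends of the half-line gives a first order equation for $S$, which by itself implies associativity. The tools are Fubini's theorem, dominated convergence and the Poincar\'e lemma. No result from the papers above is used.

Section \ref{sec:source} reduces the SGA equation to the first order equation. Section \ref{sec:angle} collects some facts of plane geometry, and Section \ref{sec:trees} uses them to derive the field equations. Section \ref{sec:boundary} treats the boundary value. The proof of Theorem \ref{main} is completed in Section \ref{sec:proof}, and Section \ref{sec:comparison} identifies the source map.

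\section{Recovering associativity from the source map}\label{sec:source}

In a groupoid, a product has the same source as its right factor. We show that for generating functions this axiom implies associativity. This is in the spirit of the result of \cite{CDW} that a local symplectic groupoid is determined by its source map and its units.

\begin{Proposition}\label{criterion}
Let $S=(p+q)x+O(h)$ satisfy $S(p,0,x)=px$. Suppose that there is a formal series $s(k,y)=y+O(h)$, with coefficients smooth on $\R^{*d}\times\R^d$, for which the \textbf{source equation}
\begin{equation}\label{source}
s\big(\nabla_xS(p,q,x),x\big)=s\big(q,\nabla_2S(p,q,x)\big)
\end{equation}
holds. Then $S$ satisfies the SGA equation.
\end{Proposition}

\begin{proof}
We show that $L$ and $R$ both solve
\begin{equation}\label{cauchy}
s(\nabla_xU,x)=s(r,\nabla_rU),\qquad U(p,q,0,x)=S(p,q,x).
\end{equation}
At $r=0$, equations \eqref{crit} give $\bar x=x$ and $\tilde p=q$, and the initial condition follows for both. Since $L$ and $R$ are critical values, we may differentiate them with the critical points held fixed:
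\begin{align*}
\nabla_xL&=\nabla_xS(\bar p,r,x),&\nabla_rL&=\nabla_2S(\bar p,r,x),\\
\nabla_xR&=\nabla_xS(p,\tilde p,x),&\nabla_rR&=\nabla_2S(q,r,\tilde x).
\end{align*}
The equation for $L$ is therefore \eqref{source} at $(\bar p,r,x)$. For $R$ we use \eqref{source} at $(p,\tilde p,x)$ and at $(q,r,\tilde x)$, together with \eqref{crit}:
$$s(\nabla_xR,x)=s(\tilde p,\tilde x)=s(r,\nabla_rR).$$

Write $s(k,y)=y+h\,u(k,y)$. The equation in \eqref{cauchy} becomes
$$\nabla_rU=x+h\,u(\nabla_xU,x)-h\,u(r,\nabla_rU).$$
If $L\equiv R$ modulo $h^n$, which is true for $n=1$, then $\nabla_rL\equiv\nabla_rR$ modulo $h^{n+1}$. By the initial condition, $L\equiv R$ modulo $h^{n+1}$. Hence $L=R$.
\end{proof}

\section{Geometry of the angle forms}\label{sec:angle}

Let $\HH$ be the open upper half-plane, with its usual orientation, and let $\Hb=\HH\cup\R$. For $a\in\Hb$ consider the following $1$-form in the variable $z\in\HH\setminus\{a\}$:
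$$\theta_a=\frac1{2\pi}\,d\arg\big((z-a)(z-\bar a)\big)=\frac1{2\pi}\operatorname{Im}\Big(\frac{dz}{z-a}+\frac{dz}{z-\bar a}\Big).$$
For $\rho>0$ we parametrize the half-circle $C_\rho$ by $w_\rho(t)=1+\rho e^{i\pi t}$, $0<t<1$. On $C_\rho$ we have $\theta_1=dt$.

\begin{Lemma}\label{angles}
Let $a,b\in\Hb$.
\begin{enumerate}
\item $\int_\HH|\theta_a\wedge\theta_b|\leq1$, and $\int_\HH\theta_0\wedge\theta_1=\frac12$.
\item $\int_\gamma|\theta_a|\leq2$ for every segment or circular arc $\gamma$ in $\HH$.
\item The average $\int_0^1\theta_{w_\rho(t)}\,dt$ equals $\theta_1$ where $|z-1|>\rho$ and vanishes where $|z-1|<\rho$.
\item If $a,b\in\HH$, $F\in C^\infty(\HH)$ and $(\theta_a-\theta_b)\wedge dF$ is integrable, then
$$\int_\HH(\theta_a-\theta_b)\wedge dF=F(a)-F(b).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $u\neq v$ be complex numbers. The angles $\arg(z-u)$ and $\arg(z-v)$ map each side of the line through $u$ and $v$ diffeomorphically onto a triangle of area $\pi^2/2$. So $|d\arg(z-u)\wedge d\arg(z-v)|$ has integral $\pi^2$ over $\mathbb C$, and it vanishes if $u=v$. The form $4\pi^2\theta_a\wedge\theta_b$ is a sum of four such products, which gives the bound. For $u=0$, $v=1$ the map preserves the orientation of $\HH$, which gives the value $\frac12$.

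(2) Almost every line through a given point $u$ meets $\gamma$ at most twice. Hence $\int_\gamma|d\arg(z-u)|\leq2\pi$.

(3) The points $w_\rho(t)$ and $\overline{w_\rho(t)}$ together sweep out the circle $|w-1|=\rho$. The mean of $1/(z-w)$ over this circle is $1/(z-1)$ for $z$ outside it and $0$ for $z$ inside it.

(4) Let $a\neq b$. We have $2\pi(\theta_a-\theta_b)=d\arg f$, where
$$f(z)=\frac{(z-a)(z-\bar a)}{(z-b)(z-\bar b)}.$$
Moving $z,a,b$ by a M\"obius automorphism of $\HH$ changes $f$ only by a constant factor. We may therefore assume that $a$ and $b$ are purely imaginary. Then $f=(z^2+|a|^2)/(z^2+|b|^2)$ maps $\HH$ biholomorphically onto the Riemann sphere minus a segment of the positive real axis. In the coordinates $f=\lambda e^{i\varphi}$, each ray with $0<\varphi<2\pi$ is a path in $\HH$ from $a$ to $b$. By Fubini's theorem the integral is
\[
-\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\partial_\lambda F\,d\lambda\,d\varphi=F(a)-F(b).\qedhere
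\]
\end{proof}

For a finite signed measure $\nu$ on $\Hb$, put $\theta_\nu=\int\theta_a\,d\nu(a)$. The integral converges absolutely for almost every $z$, because $|\theta_a(z)|\leq1/(\pi|z-a|)$. We regard integrable $2$-forms on $\HH$ as measures.

\begin{Lemma}\label{green}
If the restriction of $\nu$ to $\HH$ is a smooth $2$-form $\sigma$, then $\theta_\nu$ is smooth on $\HH$ and $d\theta_\nu=\sigma$.
\end{Lemma}

\begin{proof}
Given a point of $\HH$, split $\nu$ into a smooth form with compact support in $\HH$ and a remainder which vanishes near that point. The remainder and all the terms $d\arg(z-\bar a)$ contribute smooth closed forms near the point, by differentiation under the integral sign. What is left is the convolution of a test function with $\frac1{2\pi}d\arg z$, whose distributional differential is the Dirac mass at $0$.
\end{proof}

\section{Kontsevich trees and the field equations}\label{sec:trees}

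\subsection{Basic definitions}

\begin{Definition}
A \textbf{Kontsevich tree} $\Gamma\in T_{n,2}$ has aerial vertices $1,\dots,n$ and ground vertices $\bar1,\bar2$. From each aerial vertex $v$ starts an ordered pair of edges, with distinct endpoints $\gamma^1(v),\gamma^2(v)\neq v$, and there are no other edges. The aerial vertices and the edges between them are required to form a tree when orientations are forgotten.

To obtain the \textbf{symbol} $\hat B_\Gamma(p,q,x)$, put an index on every edge. An aerial vertex with outgoing indices $j,m$ and incoming indices $i_1,\dots,i_N$ gives the factor $\partial_{i_1}\cdots\partial_{i_N}\alpha^{jm}(x)$. An edge with index $j$ ending at $\bar1$ gives $p_j$, and one ending at $\bar2$ gives $q_j$. Multiply these factors and sum over the indices.

With $\phi(z,a)=\arg\frac{a-z}{a-\bar z}$, $z_{\bar1}=0$ and $z_{\bar2}=1$, the \textbf{weight} is the following integral over distinct points $z_1,\dots,z_n\in\HH$:
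$$W_\Gamma=\frac1{(2\pi)^{2n}}\int\bigwedge_{v=1}^nd\phi(z_v,z_{\gamma^1(v)})\wedge d\phi(z_v,z_{\gamma^2(v)}).$$
\end{Definition}

For trees the integrand factorizes. The device of removing a vertex without incoming edges, which gives the bound below, was used by Dherin \cite{Dherin} to estimate the weights.

\begin{Lemma}\label{weights}
For $\Gamma\in T_{n,2}$ we have
\begin{equation}\label{product}
W_\Gamma=\int_{\HH^n}\prod_{v=1}^n\big(\theta_{z_{\gamma^1(v)}}\wedge\theta_{z_{\gamma^2(v)}}\big)(z_v),
\end{equation}
where the $v$-th factor is read as a density in $z_v$. The integral of the absolute value is at most $1$. This bound persists if the ground edges end at arbitrary points of $\Hb$.
\end{Lemma}

\begin{proof}
A tree has no oriented cycle, so its aerial vertices can be ordered with all edges between them pointing forward. The Jacobian matrix of the $2n$ angles is then block triangular, and its determinant is the product of the $2\times2$ diagonal blocks' determinants. Since $d_z\phi(z,a)=2\pi\theta_a$, this gives \eqref{product}. Now integrate the absolute value over the vertices in the same order. At each step the variable occurs in only one remaining factor, and Lemma \ref{angles}(1) applies.
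\end{proof}

\subsection{Marked trees}

From now until the end of Section \ref{sec:boundary}, $S$ is the series \eqref{treesum} and $(p,q,x)$ is fixed.

Give each ground edge an endpoint of its own, called a \textbf{leaf}. Thus a \textbf{diagram} is a directed tree with $n\geq1$ labelled aerial vertices, each with an ordered pair of outgoing edges, and with unlabelled leaves. Every leaf carries a position and a covector, either $(0,p)$ or $(1,q)$. The \textbf{value} of a diagram $\Gamma$ is $\frac{h^n}{n!}W_\Gamma\hat B_\Gamma$, with $W_\Gamma$ given by \eqref{product}. A diagram which does not come from $T_{n,2}$ contains a factor $\theta_0\wedge\theta_0$ or $\theta_1\wedge\theta_1$ and has value zero. So $S-(p+q)x$ is the sum of the values of all diagrams.

\begin{Definition}
\begin{enumerate}
\item For $w\in\Hb$, let $\xi^i(w)$ be the sum of the values of the diagrams in which one \textbf{marked leaf} carries $(w,e^i)$ instead, $e^i$ being the $i$-th basis covector.
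\item Let $\sigma_l$ be the sum of the values of the diagrams with one \textbf{marked aerial vertex}, with two changes: the factor of that vertex receives an extra derivative $\partial_l$, and its position is not integrated over.
\end{enumerate}
\end{Definition}

By Lemma \ref{weights}, $\xi$ is a bounded function on $\Hb$ and $\sigma$ is an integrable $2$-form on $\HH$. Both are $O(h)$. Put
$$X=x+\xi,\qquad \mu=p\,\delta_0+q\,\delta_1+\sigma,\qquad \eta_j=\theta_{\mu_j},\qquad \beta^i=2h\,\alpha^{ij}(X)\,\eta_j .$$
Differentiating a diagram in $q$ marks a leaf at $1$, and differentiating it in $x$ marks an aerial vertex. Therefore
\begin{equation}\label{gradients}
\nabla_2S=X(1),\qquad \nabla_xS=\mu(\Hb).
\end{equation}
Since $X$ is bounded and $\mu$ is finite, Lemma \ref{angles}(1) also gives
\begin{equation}\label{bound}
\sup_{w\in\Hb}\int_\HH|\theta_w\wedge\beta|<\infty.
\end{equation}

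\begin{Lemma}\label{recursion}
We have, almost everywhere on $\HH$ and for every $w\in\Hb$ respectively,
\begin{equation}\label{fixed}
\sigma_l=h\,\partial_l\alpha^{jm}(X)\,\eta_j\wedge\eta_m,\qquad X(w)=x+\int_\HH\theta_w\wedge\beta .
\end{equation}
\end{Lemma}

\begin{proof}
In a diagram contributing to $\sigma_l(z)$, delete the marked vertex. The diagram falls into independent branches, one for each edge at that vertex.
\begin{itemize}
\item A branch attached by an incoming edge with index $i$ is a diagram with a marked leaf $(z,e^i)$. These branches sum to $\xi^i(z)$.
\item A branch attached by an outgoing edge with index $j$ is either a leaf or a diagram with a marked vertex differentiated by $\partial_j$. Together with the form $\theta_a(z)$ of the edge, where $a$ is the position of its endpoint, these branches sum to $\int\theta_a(z)\,d\mu_j(a)=\eta_j(z)$.
\end{itemize}
If the branches have $n_1,n_2,\dots$ aerial vertices, the $n$ labels can be distributed among them and the deleted vertex in $n!/(n_1!\,n_2!\cdots)$ ways. This replaces the factor $1/n!$ by the factors $1/n_i!$ of the branches. If there are $N$ incoming branches, listing them in order counts each diagram $N!$ times. By Lemma \ref{weights} and Fubini's theorem we obtain
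$$\sigma_l=h\sum_{N\geq0}\frac1{N!}\,\xi^{i_1}\cdots\xi^{i_N}\,\partial_{i_1}\cdots\partial_{i_N}\partial_l\alpha^{jm}(x)\;\eta_j\wedge\eta_m ,$$
which is the first equation.

For $\xi^i(w)$, delete in the same way the vertex adjacent to the marked leaf. That leaf hangs from its first or its second edge, so
\[
\xi^i(w)=h\int_\HH\big(\alpha^{ij}(X)\,\theta_w\wedge\eta_j+\alpha^{ji}(X)\,\eta_j\wedge\theta_w\big)=\int_\HH\theta_w\wedge\beta^i.\qedhere
\]
\end{proof}

\subsection{The field equations}

The next Proposition is the only place where the Jacobi identity is needed.

\begin{Proposition}\label{field}
On $\HH$, the fields $X$, $\sigma$ and $\eta$ are smooth and satisfy
$$dX^i=2h\,\alpha^{ij}(X)\,\eta_j,\qquad d\eta_l=h\,\partial_l\alpha^{jm}(X)\,\eta_j\wedge\eta_m .$$
\end{Proposition}

\begin{proof}
Suppose that, modulo $h^n$, $X$ and $\sigma$ are smooth and $dX=\beta$. This is clear for $n=1$. By Lemma \ref{green}, $\eta$ is smooth and $d\eta=\sigma$ modulo $h^n$. The formulas for $\beta$ and $\sigma$ contain a factor $h$, so both forms are smooth modulo $h^{n+1}$. To the same order, with $\alpha$ and its derivatives evaluated at $X$,
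\begin{align*}
d\beta^i&\equiv2h\,\big(\partial_l\alpha^{im}\,\beta^l\wedge\eta_m+\alpha^{il}\sigma_l\big)\\
&=2h^2\big(2\alpha^{lj}\partial_l\alpha^{im}+\alpha^{il}\partial_l\alpha^{jm}\big)\,\eta_j\wedge\eta_m\\
&=2h^2\big(\alpha^{jl}\partial_l\alpha^{mi}+\alpha^{ml}\partial_l\alpha^{ij}+\alpha^{il}\partial_l\alpha^{jm}\big)\,\eta_j\wedge\eta_m=0
\end{align*}
by \eqref{jacobi}. The Poincar\'e lemma gives a smooth $F$ with $\beta\equiv dF$ modulo $h^{n+1}$. By \eqref{fixed}, \eqref{bound} and Lemma \ref{angles}(4), for all $a,b\in\HH$,
$$X(a)-X(b)=\int_\HH(\theta_a-\theta_b)\wedge\beta\equiv F(a)-F(b)\pmod{h^{n+1}}.$$
Hence $X$ is smooth and $dX=\beta$ modulo $h^{n+1}$, which completes the induction.
\end{proof}

\section{The source equation for the sum over trees}\label{sec:boundary}

For $k\in\R^{*d}$ and $y\in\R^d$, let $Y(t;k,y)$ be the formal power series in $h$ which solves
$$\dot Y^i=2h\,\alpha^{ij}(Y)\,k_j,\qquad Y(0)=y.$$
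Following Karasev \cite{Karasev}, put
$$Q(k,y)=\int_0^1Y(t;k,y)\,dt=y+O(h),$$
and let $s(k,\cdot)$ be the formal inverse of $Q(k,\cdot)$. Then $s(k,y)=y+O(h)$, with smooth coefficients.

\begin{Proposition}\label{sourceholds}
The series \eqref{treesum} satisfies the source equation \eqref{source} with this map $s$.
\end{Proposition}

\begin{proof}
We study the restrictions $X_\rho(t)=X(w_\rho(t))$ of $X$ to the half-circles $C_\rho$. Lemma \ref{angles}(2) gives a bound for $\int_\gamma|\theta_a|$ which is uniform in $a$ and $\gamma$. So $\eta=\int\theta_a\,d\mu(a)$ is integrable on each $C_\rho$, and in Steps 1 and 2 we may use dominated convergence with respect to the finite measure $|\mu|$.

\medskip\noindent\textbf{Step 1. All the paths $X_\rho$ start at the same point.}
Since $\alpha(X)$ is bounded and $dX=2h\,\alpha(X)\eta$, the limit $X_\rho(0^+)$ exists. Fix $\rho<\rho'$ and let $J_t$ be the segment from $w_\rho(t)$ to $w_{\rho'}(t)$. As $t\to0$, it tends to the real interval $J_0=[1+\rho,1+\rho']$, where $\mu$ has no mass. For $a\notin J_0$ the form $\theta_a$ extends smoothly across $J_0$, and it restricts to zero on $J_0$ because $(z-a)(z-\bar a)>0$ there. Thus $\int_{J_t}|\theta_a|\to0$ for such $a$, and so $\int_{J_t}|\eta|\to0$. It follows that $X_{\rho'}(t)-X_\rho(t)\to0$. Hence $c=X_\rho(0^+)$ does not depend on $\rho$, and
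\begin{equation}\label{path}
X_\rho(t)=c+2h\int_0^t\alpha(X_\rho)\,w_\rho^*\eta .
\end{equation}

\medskip\noindent\textbf{Step 2. On small and on large half-circles, $X$ follows the flow.}
For $a\neq1$ the form $\theta_a$ is bounded near $1$, so $\int_{C_\rho}|\theta_a|\to0$ as $\rho\to0$. For every $a$ we have $\theta_a-\theta_1=O(|z|^{-2})$ at infinity, so $\int_{C_\rho}|\theta_a-\theta_1|\to0$ as $\rho\to\infty$. Recall that $w_\rho^*\theta_1=dt$, $\mu(\{1\})=q$ and $\mu(\Hb)=\nabla_xS$. We conclude that, in $L^1(0,1)$,
$$w_\rho^*\eta\to q\,dt\quad(\rho\to0),\qquad w_\rho^*\eta\to\nabla_xS\,dt\quad(\rho\to\infty).$$
The integral in \eqref{path} carries a factor $h$. Induction on the order in $h$ therefore shows that, uniformly in $t$,
$$X_\rho(t)\to Y(t;q,c)\quad(\rho\to0),\qquad X_\rho(t)\to Y(t;\nabla_xS,c)\quad(\rho\to\infty).$$

\medskip\noindent\textbf{Step 3. The averages.}
By \eqref{fixed}, \eqref{bound}, Fubini's theorem and Lemma \ref{angles}(3),
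$$\int_0^1X_\rho(t)\,dt=x+\int_{\{z\in\HH\,:\,|z-1|>\rho\}}\theta_1\wedge\beta .$$
The form $\theta_1\wedge\beta$ is integrable. So the right-hand side tends to $X(1)=\nabla_2S$ as $\rho\to0$, and to $x$ as $\rho\to\infty$. Comparing with Step 2, we get
$$Q(q,c)=\nabla_2S,\qquad Q(\nabla_xS,c)=x.$$
This means that $s(q,\nabla_2S)=c=s(\nabla_xS,x)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\noindent\textbf{Existence.}
Let $S$ be the series \eqref{treesum}. The two trees in $T_{1,2}$ have weights $\pm\frac12$, by Lemma \ref{angles}(1), and symbols $\pm\alpha^{ij}p_iq_j$. Hence $S_1=\alpha^{ij}p_iq_j$.

A tree $\Gamma\in T_{n,2}$ has $2n$ edges, of which $n-1$ join aerial vertices and $n+1$ end on the ground. So $\hat B_\Gamma$ is a homogeneous polynomial of degree $n+1$ in $(p,q)$. Moreover, as noted in \cite{CDF}, one of the $n$ aerial vertices must send both its edges to the ground, one to $\bar1$ and one to $\bar2$. That vertex contributes $\pm\partial_{i_1}\cdots\partial_{i_N}\alpha^{jm}\,p_jq_m$, which vanishes when $p$ and $q$ are linearly dependent. Thus conditions (1)--(4) of Definition \ref{natural} hold.

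In particular $S(p,0,x)=px$. Propositions \ref{sourceholds} and \ref{criterion} now show that $S$ satisfies the SGA equation.

\medskip\noindent\textbf{Uniqueness.}
As in \cite{CDF}, we first reduce to a cocycle equation. Let $S$ and $S'$ be natural deformations which agree modulo $h^n$, where $n\geq2$, and put $K=S_n-S'_n$. Their critical points \eqref{crit} agree modulo $h^n$. Moving away from a critical point by $O(h^n)$ changes the value by $O(h^{2n})$, so we may compute $L-L'$ and $R-R'$ modulo $h^{n+1}$ at common points. Omitting the argument $x$, the coefficient of $h^n$ in $L-L'=R-R'$ is
$$K(p,q)+K(p+q,r)=K(q,r)+K(p,q+r).$$
Let $A(p)=\nabla_2K(p,0)$, a homogeneous polynomial of degree $n$. Differentiating in $r$ at $r=0$ gives
\begin{equation}\label{cocycle}
\nabla_2K(p,q)=A(p+q)-A(q).
\end{equation}
Write $\partial^j=\partial/\partial p_j$ and differentiate \eqref{cocycle} in $q_j$ at $q=0$. Since $n\geq2$ we have $\partial^jA^i(0)=0$, and so
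$$\partial^jA^i(p)=\frac{\partial^2K}{\partial q_i\partial q_j}(p,0)$$
is symmetric in $i$ and $j$. By naturality $K(p,\lambda p)=0$ for all $\lambda$, whence $p_iA^i(p)=0$. Differentiating this and using Euler's identity, we find
$$0=A^j+p_i\,\partial^jA^i=A^j+p_i\,\partial^iA^j=(n+1)A^j .$$
Thus $\nabla_2K=0$ by \eqref{cocycle}, and $K(p,q)=K(p,0)=0$. By induction on $n$, two natural deformations with the same first order term coincide. \qed

\section{Comparison with Karasev's realization}\label{sec:comparison}

In \cite{CDF} the source map of the formal symplectic groupoid is defined as $\nabla_2S(p,0,x)$. Dherin \cite{Dherin} identified it with Karasev's map for analytic Poisson structures, and Cabrera and Dherin \cite{CD} treated smooth ones. Here this identification is a special case of the source equation.

\begin{Corollary}
For the series \eqref{treesum} we have $\nabla_2S(p,0,x)=s(p,x)$, where $s$ is the map of Section \ref{sec:boundary}.
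\end{Corollary}

\begin{proof}
Put $q=0$ in \eqref{source}, and use $\nabla_xS(p,0,x)=p$ and $s(0,y)=y$.
\end{proof}

\end{document}
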